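\documentclass[aps,rmp,onecolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{THE RECTILINEAR MOTIONS OF AN INCOMPRESSIBLE FLUID}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Euler determined the motions of an ideal incompressible fluid in which all particles travel on parallel straight lines, and Guilfoyle treated those whose streamlines are straight and fixed in space. Here both restrictions are removed. The smooth three-dimensional solutions of the Euler equations are classified locally, on a dense open set, under each of two hypotheses: that the streamlines are straight at every instant but free to move, and that the particle paths are straight while the streamlines are arbitrary. Each list contains one exceptional family. In the first, the streamlines are tangent to a cylinder whose radius grows as the cube root of time. In the second, the particles move with nonzero acceleration on straight lines although the streamlines are curved.
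\end{abstract}
\maketitle

{\bf 1}.~~~After deriving the equations of fluid motion, Euler solved them under the hypothesis that all particles move in one fixed direction.\footnote{L.~Euler, \textit{Principes g\'en\'eraux du mouvement des fluides} (1757), \S\S~48--50 and 60--62; English version by T.~E.~Burton and U.~Frisch, arXiv:0802.2383.} At constant density he found that the speed is a function of the transverse coordinates plus a function of time. The widest extension known to me allows the lines to be non-parallel but keeps them fixed, and adds the point source and the line source.\footnote{B.~Guilfoyle, \textit{A uniqueness theorem for incompressible fluid flows with straight streamlines}, J. Math. Fluid Mech. {\bf 24} (2022), 90. Solving the continuity equation along each line and then comparing powers of the distance, as in \S\S~7--9 below, is the method of that paper. Its list must be supplemented by the steady flows IV of \S~3, such as $(\cos x_3,\sin x_3,0)$.} When the lines are fixed, they are both streamlines and particle paths. In an unsteady motion these two families of curves differ, so there are two separate questions: to find the motions with straight streamlines, and to find those with straight paths. I answer both, without assuming any symmetry, a velocity potential, analyticity or boundary conditions.\\

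{\bf 2}.~~~The density is taken to be $1$, and the potential of the external forces is included in the pressure $p$. The velocity $u$ and the pressure are of class $C^\infty$ on an open subset of $\mathbb R^3\times\mathbb R$ and satisfy
$$
Du=-\nabla p,\qquad \operatorname{div}u=0,\qquad D=\partial_t+u\cdot\nabla .
$$
The streamlines are straight when $u\times(u\cdot\nabla)u=0$, and the paths are straight when $u\times Du=0$. Two motions are not distinguished if they differ by an isometry or dilation of space, with the corresponding change of velocity, and a shift of time. I write $\partial_v=v\cdot\nabla$.\\

{\bf 3}.~~~Six families of solutions are elementary or known, and no novelty is claimed for them. The functions occurring in them are arbitrary.
\begin{itemize}
\item[I.] Euler's motions $u=(Z(x_2,x_3)+T(t),0,0)$.
\item[II.] The layered motions $u=(Z_1(x_3)+T_1(t),\,Z_2(x_3)+T_2(t),\,0)$.
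\item[III.] The turning shears $u=(x\cdot n(t))\,\omega\times n(t)+T(t)$, where $\omega$ is a constant vector, $|n|=1$ and $n\cdot\omega=n\cdot T=0$.
\item[IV.] The steady motions $u=Z(\varphi,x\cdot e_\varphi)\,e(\varphi)$, where $e(\varphi)$ is a curve of unit speed on the unit sphere and $\varphi(x)$ is a regular solution of $x\cdot(e\times e_\varphi)=h(\varphi)$.
\item[V.] The sources $u=Q(t)\nabla(1/r)$ and $u=Q(t)\nabla\log r$, where $r$ is the distance to a moving point in the first case and to a moving straight line in the second.
\item[VI.] The isobaric motions, $\nabla p=0$. They are given by $u(x+tU(x),t)=U(x)$, where the Jacobian matrix of $U$ is nilpotent.\footnote{See L.~V.~Ovsyannikov, \textit{Isobaric gas flows}, Differ. Equ. {\bf 30} (1994), 1656--1662, and T.~D.~Drivas and T.~M.~Elgindi, arXiv:2203.17221, Section~6.}
\end{itemize}
In I--IV the field is solenoidal, $(u\cdot\nabla)u=0$, and the vorticity does not depend on time. The fields V are gradients of harmonic functions. Thus I--V are solutions with straight streamlines.\\

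{\bf 4}.~~~There is a further motion with straight streamlines. In cylindrical coordinates $r,\vartheta,x_3$, with constants $\Gamma\ne0$ and $W$ and for $\Gamma t>0$, put $R=(3\Gamma t)^{1/3}$ and $l=\sqrt{r^2-R^2}$. In the region $r>R$ let
\begin{equation}
u_r=\frac{\Gamma}{Rr},\qquad u_\vartheta=\frac{\Gamma}{rl},\qquad u_3=\frac Wl,\qquad p=\frac{\Gamma^2}{R^4}\log l. \tag{VII}
\end{equation}
The divergence vanishes. Since $R^2\dot R=\Gamma$, we have $Dl=0$, so each particle keeps its values of $ru_\vartheta$ and $u_3$. The radial equation holds because
$$
\frac{u_\vartheta^2}{r}-Du_r=\frac{\Gamma^2}{r^3l^2}+\frac{\Gamma^2}{R^2r^3}+\frac{\Gamma^2}{R^4r}=\frac{\Gamma^2r}{R^4l^2}.
$$
The horizontal speed is $|\Gamma|/(Rl)$, and its ratios to $|ru_\vartheta|$ and to $u_3$ are the same at all points. Hence the streamlines are straight lines of a common slope, tangent to the cylinder $r=R(t)$.\\

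{\bf 5}.~~~There is likewise a further motion with straight paths. Put $z=x_1+ix_2$, take any real function $T(t)$, and let
\begin{equation}
u_1-iu_2=f=\frac{\dot T}{\exp(-z)-T},\qquad u_3=0. \tag{VIII}
\end{equation}
This is a potential flow, hence a solution. Where $\dot T\neq0$,
$$
\frac{Df}{f}=\frac{f_t+\bar ff_z}{f}=\frac{\ddot T}{\dot T}+f+\bar f+\frac{T}{\dot T}|f|^2
$$
is real, so each particle keeps its direction. The streamlines are curved, since $\operatorname{Im}(\bar ff_z/f)=u_2$. For $T\ne0$ the field is that of a periodic row of sources in a uniform stream.\footnote{The field of such a row is classical. I have not found in the literature the motion VII, the straightness of the paths in VIII, or either theorem of \S~6. I have not been able to consult the papers of S.~S.~Byushgens on the geometry of steady and unsteady flow, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 12} (1948), 481--512, and {\bf 24} (1960), 171--202.}\\

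{\bf 6}.~~~I shall show that nothing else occurs.

\medskip
{\bf Theorem 1.} \textit{A smooth solution has straight streamlines if and only if, near each point of a dense open subset of its domain, it is one of the motions I, II, III, IV, V, VII.}

\medskip
{\bf Theorem 2.} \textit{A smooth solution has straight paths if and only if, near each point of a dense open subset of its domain, it is one of the motions I, VI, VIII, or a source V whose centre or axis is at rest.}

\medskip
Sufficiency follows from \S\S~3--5 by continuity. For necessity it is enough to find, in every nonempty open set, a smaller one on which the motion is on the list. We may therefore shrink the domain freely, and assume of any given function that it vanishes everywhere or nowhere. The state of rest belongs to I, so we write $u=we$ with $w>0$ and $|e|=1$.\\

{\bf 7}.~~~Suppose first that the streamlines are straight. Let them cross a fixed plane transversally at $x_0(\xi)$, $\xi\in\mathbb R^2$, so that $x=x_0(\xi)+\sigma e(\xi,t)$. At fixed time,
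$$
dx=(d\sigma+\theta)e+N,\qquad \theta=e\cdot dx_0,\qquad N=dx_0-e\theta+\sigma\,de .
$$
Here $N$ maps the $\xi$-plane linearly to $e^\perp$, and $J=\det N$ is a polynomial in $\sigma$ of degree at most two. The continuity equation says that $w=Q(\xi,t)/J$.

For a vector $\delta$ of the $\xi$-plane, $Y_\delta=\delta\cdot\partial_\xi-\theta(\delta)\partial_\sigma$ is the derivative along $N\delta$. The time derivative at fixed $x$ is $\partial_t+Y_\eta$, where $N\eta=-\sigma e_t$. The equations of motion become
$$
-p_\sigma=a:=w_t+Y_\eta w+ww_\sigma,\qquad -Y_\delta p=\beta(\delta):=w\,(e_t+de(\eta))\cdot N\delta .
$$
Eliminating $p$ gives $\partial_\sigma\beta=Ya$. Both sides are rational in $\sigma$, so this identity holds for complex $\sigma$ as well.\\

{\bf 8}.~~~\textit{If $J$ depends on $\sigma$, then $d\theta=0$.} Suppose that $d\theta\neq0$. Let $\sigma_1(\xi,t)$ be a real or complex root of $J$, of constant multiplicity $\mu$, and put $\zeta=\sigma-\sigma_1$. The form $\gamma=Y\zeta=-d\sigma_1-\theta$ has $d\gamma\ne0$, so we may assume $\gamma\ne0$.

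Let $w_*\ne0$ and $\eta_*$ be the coefficients of $\zeta^{-\mu}$ in $w$ and $\eta$, and let $N_*$ be the value of $N$ at $\zeta=0$. Then $N_*\eta_*=0$. The form $\beta$ has a pole of order at most $2\mu$, and $Y$ raises the order of any pole by exactly one. Hence $a$ has a pole of order at most $2\mu$. The coefficient of $\zeta^{-2\mu-1}$ in $a$ is $-\mu w_*(\gamma(\eta_*)+w_*)$, so $\gamma(\eta_*)=-w_*\ne0$.

If $a_*$ is the coefficient of $\zeta^{-2\mu}$ in $a$, the identity of \S~7 gives
$$
w_*\,de(\eta_*)\cdot N_*\delta=a_*\gamma(\delta)\qquad\hbox{for all }\delta .
$$
Taking $\delta=\eta_*$ shows that $a_*=0$. Therefore $d\theta(\eta_*,\delta)=de(\eta_*)\cdot N_*\delta-de(\delta)\cdot N_*\eta_*=0$ for all $\delta$. Since $\eta_*\neq0$, this is a contradiction.\\

{\bf 9}.~~~Let $J$ depend on $\sigma$ until the end of \S~13. After adding a function of $(\xi,t)$ to $\sigma$, we have $e=\nabla\sigma$. The level surfaces of $\sigma$ are parallel. Their nonzero principal curvatures, one or two in number, are $1/\zeta_i$ with $\zeta_i=\sigma+r_i$. After renaming $Q$ we have $w=Q/\prod\zeta_i$, where $r_i$ and $Q$ are constant on each line. The function $V=-\partial_t\sigma$, the derivative being taken at fixed $x$, is also constant on each line. Since $De=-\nabla V$,
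\begin{equation}
-\nabla p=a\nabla\sigma-w\nabla V,\qquad a=Dw. \tag{1}
\end{equation}

If $\nabla V=0$, the lines are fixed and we may take $V=0$. Then $a=w_t+ww_\sigma$ depends only on $\sigma$ and $t$. This rational function has its poles at the points $-r_i$, with leading coefficients $-\mu w_*^2$. Hence the $r_i$ are constants and $Q=Q(t)$. By a classical theorem, a surface with constant principal curvatures is part of a plane, a sphere or a circular cylinder. The motion is therefore a source V at rest.\\

{\bf 10}.~~~If $\nabla V\ne0$, equation (1) shows that $p,a,w$ are functions of $(\sigma,V,t)$, and so $Q,r_i$ are functions of $(V,t)$. In these variables
\begin{equation}
a_V=-w_\sigma,\qquad a=w_t+(w-V)w_\sigma+w_V\,DV. \tag{2}
\end{equation}
Differentiating $\partial_eV=0$ in time gives $\partial_e(DV)=|\nabla V|^2$. The component of $\nabla V$ in the principal direction of curvature $1/\zeta_i$ is $\varepsilon_i/\zeta_i$, with $\varepsilon_i$ constant on each line. Its component in a principal direction of zero curvature is constant on each line. Thus $DV+\sum\varepsilon_i^2/\zeta_i$ is affine in $\sigma$, and is independent of $\sigma$ when neither curvature vanishes.

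At a pole $\zeta=\sigma+r=0$ of $w$, of order $\mu$ and with leading coefficient $w_*$, we draw two conclusions.

(i) \textit{If $r_V=0$, then $w_*$ is independent of $V$.} Indeed, $a$ begins with $-\mu w_*^2\zeta^{-2\mu-1}$, whereas $w_\sigma$ has a pole of order $\mu+1$.

(ii) \textit{If $r_V\ne0$ and $\mu=1$, then $w_*=\varepsilon^2r_V$, the residue of $a$ is $-\varepsilon^2<0$, and $\varepsilon$ depends only on $t$.} Indeed, by the first equation (2) the pole of $a$ is simple, and its residue equals $-w_*/r_V$ and is independent of $V$. The vanishing of the coefficient of $\zeta^{-3}$ in the second equation gives $w_*=\varepsilon^2r_V$.\\

{\bf 11}.~~~Suppose that neither curvature vanishes. If $r_1=r_2$, the level surfaces are spheres, and (i) gives a moving point source.

The case $r_1\ne r_2$ cannot occur. The two poles are not both of type (i), by the theorem quoted in \S~9. They are not both of type (ii), because $a=O(\sigma^{-2})$ at infinity and its residues must have sum zero.

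Let the first be of type (i) and the second of type (ii). Their coefficients $w_*$ are opposite, so $r_2$ is an affine function of $V$. As $r_1$ is constant in space, the map $x\mapsto X=x-\zeta_1e$ has rank one. Its image is a moving curve to which the streamlines are normal. If $K$ is the curvature vector of this curve, then
$$
r_2-r_1=-1/(K\cdot e),\qquad V=X_t\cdot e+\dot r_1 .
$$
At a fixed point of the curve we obtain $(K\cdot e)(c_1+c_2X_t\cdot e)=-1$, with constants $c_1,c_2$, on an arc of the circle of unit normals. By analyticity this holds on the whole circle, which is impossible where $K\cdot e=0$.\\

{\bf 12}.~~~Suppose that just one curvature is nonzero. If $r_V=0$, the surfaces are circular cylinders, and (i) gives a moving line source. Let then $r_V\ne0$, so that $Q=\varepsilon^2r_V$.

Whenever $\nabla e$ has rank one, we can write $e=e(\varphi,t)$ with $\varphi$ an arc length on the unit sphere. We then define $\tau,n,\chi,\nu,\gamma$, all functions of $(\varphi,t)$, by
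\begin{equation}
\tau=e_\varphi,\quad n=e\times\tau,\quad \tau_\varphi=-e+\chi n,\quad n_\varphi=-\chi\tau,\quad \partial_te|_\varphi=\nu\tau+\gamma n. \tag{3}
\end{equation}
In the present case $\nabla\varphi=\tau/\zeta$ and $\nabla V=\varepsilon\nabla\varphi-\gamma n$. The curls of these two relations give $\partial_n\zeta=-\chi$ and $\gamma_\varphi=0$. Since also $\partial_n\zeta=r_V\partial_nV=-\gamma r_V$, we have $\chi=\gamma r_V$, and applying $\partial_n$ gives $\gamma r_{VV}=0$. Thus $\chi$ depends only on $t$.

The vector $A=\chi e+n$ now satisfies $A_\varphi=0$ and $A_t\cdot\tau=-A\cdot(\nu\tau+\gamma n)_\varphi=0$. The vectors $\tau$ span $A^\perp$ as $\varphi$ varies, so the direction of $A$ is constant. Moreover $\partial_A$ annihilates $\varphi$, $\zeta$ and $Q$. If the axis of $x_3$ is taken along $A$, then $u$ is independent of $x_3$. We also note that $\partial_\tau\zeta=\varepsilon r_V/\zeta\ne0$.\\

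{\bf 13}.~~~Let $k=(\cos\psi,\sin\psi,0)$ be the direction of the horizontal part of $u$. Then $\tau=k_\psi$, and the streamlines lie in the vertical planes $x\cdot\tau=h(\psi,t)$. Put $l=x\cdot k+h_\psi$, $R=h+h_{\psi\psi}$ and $v=h_t$. Differentiation gives
$$
l\,d\psi=\tau\cdot dx-v\,dt,\qquad dl=k\cdot dx+R\,d\psi+v_\psi\,dt .
$$
Thus $l=\zeta/|A|$, and $R\ne0$ by the last remark of \S~12. We have $u=(Pk+(0,0,W))/l$, where $P\neq0$ and $W$ are functions of $(\psi,t)$, and
$$
D\psi=-\frac vl,\qquad Dl=\frac{P-Rv}{l}+v_\psi .
$$
The vertical vorticity $PR/l^3-P_\psi/l^2$ is annihilated by $D$. The coefficients of $l^{-5},l^{-4},l^{-3},l^{-2}$ give in turn
$$
P=Rv,\qquad (PRv^3)_\psi=0,\qquad (PR)_t+vP_{\psi\psi}+2v_\psi P_\psi=0,\qquad P_{\psi t}=0 .
$$
By the first two, $(Pv)_\psi=0$. Since $R_t=v+v_{\psi\psi}$, the third then reduces to $P_t=-v^2$, and the fourth gives $v_\psi=0$. So $P$ and $R$ depend only on $t$, we have $v=\dot R$, and $PR=R^2\dot R$ is a nonzero constant.

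After a fixed translation $h=R$, whence $l^2=r^2-R^2$ and $Dl=0$. Finally, $Du_3=W_t/l-vW_\psi/l^2$ equals $-\partial p/\partial x_3$, which depends only on $t$ because $\nabla p$ is independent of $x_3$. Hence $W$ is constant. Up to a reflection and a shift of time, this is the motion VII.\\

{\bf 14}.~~~There remains the case in which $J$ is independent of $\sigma$. Then $\nabla e$ is nilpotent, $\partial_ew=0$ and $(u\cdot\nabla)u=0$. The field $F=\partial_tu=-\nabla p$ has zero curl and zero divergence, and $\omega=\curl u$ is independent of time.

Let $\nabla e=0$. If $e$ is also constant in time, then $F=w_te$ depends only on $t$, and we have I. If $\dot e\ne0$, then $\omega=\nabla w\times e$ is orthogonal to every $e(t)$ and constant along every $e(t)$. These vectors span at least a plane, and $\operatorname{div}\omega=0$, so $\omega$ is constant. Then $\nabla w=e\times\omega$, and we have III.\\

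{\bf 15}.~~~Let $\nabla e$ be nilpotent of rank one, and use the frame (3). Now $\nabla\varphi=n/\rho$ for some function $\rho$, so the level surfaces of $\varphi$ are planes, and
$$
[\partial_e,\partial_\tau]=0,\quad [\partial_e,\partial_n]=-\partial_\tau/\rho,\quad [\partial_\tau,\partial_n]=(\partial_e-\chi\partial_n)/\rho,\quad \partial_e\rho=0,\quad\partial_\tau\rho=\chi .
$$
The components of $F$ along $e,\tau,n$ are $F_1=w_t$, $F_2=w(\nu+\varphi_t)$ and $F_3=\rho M$, where $M=w\gamma/\rho$. We have $\partial_eM=0$, and the time derivative of $\partial_e\varphi=0$ gives $\partial_eF_2=-M$. The vanishing of the curl and divergence of $F$ reads
\begin{gather}
\partial_\tau F_1=-M,\qquad \partial_nF_1=F_2/\rho,\qquad \partial_nF_2+(F_1-\chi F_3)/\rho=\partial_\tau F_3, \tag{4}\\
\partial_eF_1+\partial_\tau F_2+\partial_nF_3+\chi F_2/\rho=0. \tag{5}
\end{gather}
Put $G=\partial_eF_1$. Applying $\partial_e$ to the first two equations (4) gives $\partial_\tau G=0$ and $\partial_nG=-2M/\rho$. The third commutator then gives $\partial_eG=-2\partial_\tau M$, whence $\partial_\tau^2M=0$. Applying $\partial_e$ to (5) gives $\partial_\tau M=-\chi M/(2\rho)$, whence $\partial_\tau^2M=3\chi^2M/(4\rho^2)$. Therefore $\chi M=0$ and $\partial_\tau M=0$.\\

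{\bf 16}.~~~If $M\ne0$, then $\chi=0$, the vector $n$ depends only on $t$, and $\dot n\cdot e=-\gamma\neq0$. The velocity is orthogonal to $n$ and depends only on $x\cdot n$ and $t$. The steady field $\omega$ is thus a function of $x\cdot n(t)$ for every $t$, so it is constant, and we have III.

If $M=0$, applying $\partial_e$ to the third equation (4) gives $\partial_\tau F_2=G$. Equation (5) becomes $2\rho G+\chi F_2=0$, and applying $\partial_\tau$ gives $\chi G=0$. Hence $G=0$ and $\chi F_2=0$.

When $\chi\ne0$, it follows from (4) that $F=0$, and we have IV. When $\chi=0$, the vector $n$ is constant in space and time, and $F$ is orthogonal to $n$ and depends only on $t$. Either $F=0$, which is again IV, or we may assume that $F$ is not parallel to $e$. In the latter case the time derivative of $(u\cdot\nabla)u=0$ gives $\partial_Fu=0$, so $u$ depends only on $x\cdot n$ and $t$, and we have II. This proves Theorem~1.\\

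{\bf 17}.~~~I turn to the motions with straight paths, $De=0$; the auxiliary letters now receive new meanings. If $Dw=0$, we have VI. Let $Dw\neq0$. Then $e$ is parallel to $\nabla p\neq0$, so the map $Sv=\partial_ve$ of $e^\perp$ is symmetric. If moreover $\partial_ee=0$, then $\curl e=0$ and $\partial_te=0$, and \S\S~9 and~14 give a source at rest or I.

We may therefore assume that $\partial_ee=\kappa n$ with $\kappa>0$ and $|n|=1$, and we must show that the motion is VIII. Put $b=e\times n$ and
$$
Sn=\lambda n+mb,\qquad Sb=mn+\rho b,\qquad H=\lambda+\rho,\qquad q=\rho^2+m^2,\qquad y=1/w .
$$
A prime will denote the derivative $yD$ with respect to the distance travelled by a particle. The continuity equation is $\partial_ey=Hy$. Differentiating $De=0$ in space gives
\begin{equation}
(\kappa n)'=(H-S)\kappa n,\qquad S'v=-S^2v-y(\partial_vw)\kappa n. \tag{6}
\end{equation}
Since $S'$ is symmetric, $\partial_bw=0$.\\

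{\bf 18}.~~~The form $\epsilon=e\cdot dx$ satisfies $(\partial_t+\mathcal L_u)\epsilon=dw$, where $\mathcal L_u$ is the Lie derivative and $d$ acts in space. Thus $d\epsilon$ and $\curl e=\kappa b$ are carried by the fluid. Choose particle labels $\alpha_1,\alpha_2,\alpha_3$ such that $d\epsilon=d\alpha_1\wedge d\alpha_2$. Then $\epsilon=a_1d\alpha_1+a_2d\alpha_2$. The functions $a_1,a_2,w$, and the distance $s=\int_{t_0}^tw\,dt$ travelled by a particle, depend only on $(\alpha_1,\alpha_2,t)$. Writing $\partial_i$ for $\partial/\partial\alpha_i$ at fixed $t$, we have $Da_i=\partial_iw$.

By Helmholtz's theorem $d(w\epsilon)=c\,d\epsilon$ with $c'=0$. Evaluating this on $(e,n)$ gives $\partial_nw=\kappa(w-c)$. The operators $Y_i=\partial_i-a_iyD$ commute with the prime, because $D(\partial_is-a_i)=0$. With $a=(a_1,a_2)$ and $a\wedge a'=a_1a_2'-a_2a_1'$, the relation $Da_i=\partial_iw$ and the definition of $c$ become
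\begin{equation}
Y_iy+(a_iy)'=0,\qquad cy=1-a\wedge a'. \tag{7}
\end{equation}
Put $E=c\kappa^2y$. In components, (6) gives $n'=-mb$, $b'=mn$ and
\begin{gather}
\kappa'=\rho\kappa,\qquad(\rho+im)'=-(\rho+im)^2, \tag{8}\\
\lambda'=-\lambda^2-3m^2-\kappa^2+E,\qquad H'=-H^2+2\rho H-2q-\kappa^2+E. \tag{9}
\end{gather}

{\bf 19}.~~~Let $V=(\partial_e\alpha_1,\partial_e\alpha_2)$ and $K=\kappa(\partial_n\alpha_1,\partial_n\alpha_2)$. From (6) and the rule $[D,\partial_v]=(Dv-\partial_vu)\cdot\nabla$ we find $V'=HV-K$ and $K'=(H-2\lambda)K-(\kappa^2-E)V$. Together with (9) this gives
\begin{equation}
a\cdot V=1,\qquad a\cdot V'=H,\qquad V\wedge V'=-\kappa^2,\qquad V''=2\rho V'-2qV. \tag{10}
\end{equation}
By (8), $V'''=0$, $(\kappa^2)''=2q\kappa^2$ and $(q\kappa^2)'=0$. So, along each path, $V$ and $\kappa^2$ are polynomials in $s$ of degree at most two.

Put $L=\sum V_iY_i$, $L'=\sum V_i'Y_i$ and $L''=\sum V_i''Y_i$. Then $L'f=(Lf)'-L(f')$ and $L''f=(L'f)'-L'(f')$. On functions annihilated by $\partial_b$ we have
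\begin{equation}
\partial_ef=f'+Lf,\qquad \kappa\partial_n=HL-L',\qquad L''=2\rho L'-2qL. \tag{11}
\end{equation}
In particular, with $\Theta=\det S=\rho H-q$,
\begin{equation}
Ly=Hy-y',\qquad L'y=H\,Ly+(\kappa^2-E)y=2\Theta y-(Hy)'. \tag{12}
\end{equation}

{\bf 20}.~~~The only quantity not yet known as a function of $s$ is $H$, from which $a$ follows by (10). I shall study its poles. To do this with smooth data, fix a maximal family of nonempty open subsets of the domain that is closed under finite intersections. Consider the smooth functions defined on members of the family, and identify two of them when they agree on a member. By maximality, if finitely many open sets have a union which is dense in a member, then one of them is a member. Applying this to $\{f>0\}$, $\{f<0\}$ and the interior of $\{f=0\}$ shows that these functions form an ordered field. An identity in this field holds on a nonempty open set, which is all that \S~6 requires.

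Let $\F$ be the subfield defined by $f'=0$. Since $s'=1$, the element $s$ is transcendental over $\F$. The derivations $Y_i$ and $\kappa\partial_b$ commute with the prime, preserve $\F$, and map $s$ into $\F$. The elements $V_i$ and $\kappa^2$ lie in $\F[s]$. The elements $\rho,q,m^2$ lie in $\F[s,\kappa^{-2}]$, and $\rho=O(1/s)$, $q=O(1/s^2)$ at infinity.\\

{\bf 21}.~~~\textit{The function $H$ does not belong to $\F(s)$.} Suppose that it does. If $c=0$, then (9) reads $H'-2\rho H+2q=-(H^2+\kappa^2)$. The leading terms on the right cannot cancel, since $\F$ is ordered and $\kappa^2$ has a positive leading coefficient. The right side therefore has higher degree than the left, which is absurd.

If $c\ne0$, then $a$ and $y$ are rational in $s$, by (10) and (7). If $y$ had a finite pole of order $k$, some $a_i$ would have a pole there too. Then $(a_iy)'$ would have a pole of order at least $k+2$, and $Y_iy$ one of order at most $k+1$, contrary to (7). So $y$ is a polynomial, say of degree $k$, and by (7) the $a_iy$ are polynomials of degree at most $k+1$. In the identity
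$$
cy^3=y^2-(ay)\wedge(ay)'
$$
the right side has degree at most $2k$. Hence $k=0$, contrary to $Dw\ne0$.\\

{\bf 22}.~~~It follows that $\partial_bV=0$. Otherwise the equations $a\cdot V=1$ and $a\cdot\kappa\partial_bV=0$ would be independent, and $a$ and $H$ would be rational. By (8), (10) and $K=HV-V'$, the operator $\partial_b$ then annihilates $\kappa,H,\rho,m,\lambda$ and $K$. From now on the fields of \S~20 are restricted to the functions that it annihilates.

The commutators $[\partial_e,\partial_b]$ and $[\partial_n,\partial_b]$ annihilate $\alpha_1$ and $\alpha_2$, so they are multiples of $\partial_b$. With $g=\kappa\,b\cdot\partial_bn$, this gives
\begin{gather*}
\partial_en=-\kappa e-mb,\qquad \partial_nn=-\lambda e,\qquad \partial_bn=-me+(g/\kappa)b,\\
\partial_eb=mn,\qquad \partial_nb=-me,\qquad \partial_bb=-\rho e-(g/\kappa)n,\\
[\partial_e,\partial_n]=-\kappa\partial_e-\lambda\partial_n-2m\partial_b,\qquad[\partial_e,\partial_b]=-\rho\partial_b,\qquad[\partial_n,\partial_b]=-(g/\kappa)\partial_b .
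\end{gather*}
Apply the three commutators to the vector $e$, and the second also to $n$. We obtain
\begin{gather*}
\partial_e\lambda=-\lambda^2-3m^2-\kappa^2+\partial_n\kappa,\qquad\partial_em=-2\rho m,\qquad\partial_e\rho=m^2-\rho^2+g,\\
\kappa\partial_n\rho=g(\lambda-\rho),\qquad\partial_e(g/\kappa)=-\rho(\kappa+g/\kappa).
\end{gather*}
Put $\ell=(L\kappa)/\kappa$. By (8), (9) and (11), these relations become
\begin{gather}
Lm=0,\qquad L\rho=g,\qquad L'\rho=2\rho g,\qquad g'=0,\qquad Lg=g\ell-\rho\kappa^2, \tag{13}\\
L\lambda=H\ell-\ell'+g-E. \tag{14}
\end{gather}
Here we used $L'\kappa=(\ell'-g)\kappa$. The last identity (11), applied to $\log\kappa$, gives $\ell''=2\rho\ell'-2q\ell$.

By (8) and (13), $g=0$ if and only if $q=0$. If $q=0$, then $\kappa\in\F$, and $V$ and $\ell$ have degree at most one in $s$. If $q\ne0$, then
\begin{equation}
\rho+im=1/\zeta,\qquad\zeta=s-s_0,\qquad\kappa^2=C\zeta\bar\zeta,\qquad L\zeta=-g\zeta^2, \tag{15}
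\end{equation}
with $s_0\in\F(i)$ and $C\in\F$. In that case $2\ell=(LC)/C-g(\zeta+\bar\zeta)$ is a polynomial of degree at most two.\\

{\bf 23}.~~~We need one compatibility condition. Let $r_0,r_1,\dots$ denote elements of $\F[s,\kappa^{-2}]$. Adding (9) and (14) gives
\begin{equation}
\partial_e\lambda=-\lambda^2+\ell\lambda+r_0,\qquad r_0=\rho\ell-\ell'+g-3m^2-\kappa^2. \tag{16}
\end{equation}
For $c\ne0$ we have $\partial_eE=E(\lambda+3\rho+2\ell+(Lc)/c)$, and for $c=0$ we have $E=0$. Computing $(L\lambda)'-L(\lambda')$ from (9) and (14), we find
\begin{equation}
L'\lambda=\ell\lambda^2+j_1\lambda+j_0-E(3\lambda+r_1), \tag{17}
\end{equation}
where $j_1=2\rho\ell-\ell'+2g$ and $j_0=(\rho^2+\kappa^2)\ell-\rho\ell'$. Note that $j_1'=4m^2\ell$. The last identity (11), applied to $\lambda$, says that
$$
(L'\lambda)'+2(\lambda-\rho)L'\lambda+2qL\lambda+L'(3m^2+\kappa^2)-L'E=0 .
$$
Among the terms free of $E$, those in $\lambda^3$ cancel. The coefficient of $\lambda^2$ is $\ell'+j_1-2\rho\ell=2g$, and that of $\lambda$ is
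$$
j_1'+2j_0-2\rho j_1+2\ell(q-3m^2-\kappa^2)=-4\rho g .
$$
Therefore
\begin{equation}
2g\lambda(\lambda-2\rho)+r_2=6E\lambda^2+3(E\lambda)'+L'E+r_1E'+E(r_3\lambda+r_4). \tag{18}
\end{equation}

{\bf 24}.~~~Let $c=0$, so that the motion is irrotational. If $g\ne0$, then (18) shows that $\delta=\lambda-\rho$ has its square in $\F(s)$. By (8) and (9),
$$
\tfrac12(\delta^2)'+2\rho\delta^2=-\delta\,(\delta^2+4m^2+\kappa^2).
$$
The last factor is positive, so $\delta\in\F(s)$, contrary to \S~21. Hence $g=\rho=m=0$. The vector $b$ is then constant, and the motion is a plane potential flow.

Let $f=u_1-iu_2$, a holomorphic function of $z$ with $f_z\neq0$, and put $h=f_z/f$. The paths are straight when
$$
\operatorname{Im}(f_t/f+\bar fh)=0 .
$$
The Laplacian of this equation shows that the holomorphic function $h_z/f_z$ is real. Thus $h=k(t)f+B(t)$ with $k$ real, and the equation itself then gives $f_t/f=\bar Bf+r(t)$ with $r$ real. For $F=1/f$ we have
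$$
F_z=-k-BF,\qquad F_t=-\bar B-rF .
$$
These are compatible only if $\dot B=0$ and $\dot k+rk=|B|^2$.

If $B=0$, the direction of $u$ at each point is constant in time, so $\kappa=0$, which was excluded. After a rotation and dilation we may therefore take $B=1$. Then $F=A(t)\exp(-z)-k$ with $\dot A=-rA$ and $A\neq0$, and a translation makes $A$ real. The function $T=k/A$ satisfies $\dot T=1/A$, and we have VIII.\\

{\bf 25}.~~~It remains to exclude $c\ne0$. For formal series I write $f\asymp h$ when the leading exponents agree, and $f\sim h$ when the leading terms agree. The symbols $O$ and $o$ also refer to exponents.

\textit{The function $\lambda$ is algebraic over $\F(s)$.} The commutator $[\partial_e,L']$ is a combination of the prime, $Y_1$ and $Y_2$ with coefficients in $\F[s]$. By (10), it is also a combination of the prime, $L$ and $L'$ with coefficients in $\F(s)$. Apply it to $\lambda$ and use (9), (14), (16) and (17). The terms in $E\lambda^2$ cancel in $\partial_eL'\lambda$, while $L'\partial_e\lambda$ contains $6E\lambda^2$. We obtain
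$$
E\,(6\lambda^2+r_5\lambda+r_6)\in\F(s)[\lambda].
$$
If $\lambda$ were transcendental, we could therefore expand $E$ and $y$ in powers of $1/\lambda$ with coefficients in $\F(s)$. By (16) and $\partial_ey=Hy$, we would have $y\asymp E\asymp1/\lambda$. By (9) and (12), the terms $(E\lambda)'$, $E'$ and $L'E$ would be $O(1)$. The right side of (18) would then be $\asymp\lambda$. But the left side is $\asymp\lambda^2$ if $g\ne0$, and is $O(1)$ if $g=0$.\\

{\bf 26}.~~~By Puiseux's theorem, every conjugate of $\lambda$ over $\F(s)$ has an expansion in fractional powers of $s-s_1$, for each $s_1$ in the algebraic closure $\overline\F$, and likewise in fractional powers of $1/s$. Derivations extend uniquely to algebraic extensions in characteristic zero. Our equations therefore hold for all these series, differentiated term by term.

\textit{If $\kappa^2(s_1)\neq0$, every expansion of $\lambda$ at $s_1$ is bounded.} Put $z=s-s_1$, and let $\beta$ be the constant term of the polynomial $\partial_ez$. For any series $f\asymp z^j$ we have $(\partial_ef)/f=j\beta/z+o(1/z)$, and this quotient is bounded if $\beta=0$. If $\lambda$ is unbounded, (16) therefore forces $\beta\ne0$ and $\lambda\sim\beta/z$. Then $\partial_ey=Hy$ gives $y\asymp E\asymp z$. The terms $(E\lambda)'$, $E'$ and, by (12), $L'E$ are $o(1/z)$. The right side of (18) is thus $\asymp\lambda$, and we reach the same contradiction as in \S~25.

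\textit{At infinity $H=O(s^{N-1})$, where $N=1$ if $q=0$ and $N=2$ otherwise.} We have $\deg V\le N$, $\kappa^2\asymp s^{2N-2}$ and $\rho=(N-1)/s+O(s^{-2})$. Suppose that $H\asymp s^j$ with $j>N-1$. By (9), $E\sim H^2$, so $Hy\asymp s^{3j-2N+2}$. The coefficients of $Y_1,Y_2$ in $NL-sL'$ have degree at most $N-1$, so $(NL-sL')y=o(Hy)$. But (12) gives
$$
(NL-sL')y\sim(3j-3N+4)\,Hy ,
$$
and the numerical factor exceeds $1$. This is a contradiction.\\

{\bf 27}.~~~Only the zeros of $\kappa^2$ are left. \textit{The case $m=0$, $\rho\ne0$ cannot occur.} Here $\rho=1/\zeta$ and $g\ne0$. By (10), $V$ is divisible by $\zeta$, and by (15) the operator $L$ raises the order of every series in $\zeta$ by at least one. In particular $\ell=O(\zeta)$, and (14) reads
$$
L\lambda=\ell\lambda+g-E+O(\zeta).
$$
If an expansion of $\lambda$ at $\zeta=0$ were bounded, then $\partial_ey=Hy$ would give $y\asymp\zeta$, and the last equation would give $g=0$. So every expansion is unbounded, and by (16) it begins with $1/\zeta$.

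The difference $\delta=o(1/\zeta)$ of two expansions $\lambda_1,\lambda_2$ satisfies $\partial_e\delta=(\ell-\lambda_1-\lambda_2)\delta$. If $\delta\ne0$, this requires $\delta\asymp\zeta^{-2}$, which is impossible. Hence $\lambda$ has only one conjugate and lies in $\F(s)$, contrary to \S~21.\\

{\bf 28}.~~~\textit{If $m\ne0$, every expansion of $\Theta$ at a zero of $\kappa^2$ is bounded.} The two zeros play the same part, so consider $\zeta=0$, where $\bar\zeta\ne0$ and $\partial_e\zeta=1$. For $G=H-2/\zeta$, equations (9) and (13)--(15) give
\begin{equation}
G'=-G\Bigl(G+\frac3\zeta-\frac1{\bar\zeta}\Bigr)-\kappa^2+E,\qquad LG=H\ell-\ell'-E. \tag{19}
\end{equation}
The same equations, with $\zeta$ and $\bar\zeta$ exchanged, hold for $\tilde G=H-2/\bar\zeta$. If $H$ is bounded, their sum gives $\partial_e\tilde G=\tilde G/\zeta+O(1)$. Then $\tilde G=O(\zeta)$, and $2\Theta=\tilde G/\zeta+H/\bar\zeta$ is bounded.

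Suppose that $H$ is unbounded. The same sum gives $(\partial_eH)/H=-H+1/\zeta+o(1/\zeta)$, so $H\sim2/\zeta$. Hence $y\asymp\zeta^2$ and $E\asymp\zeta^3$. The first equation (19) gives $G\sim-\kappa^2\zeta/5$. Since $L$ does not lower orders, the second gives $H\ell-\ell'=O(\zeta^2)$, so $\ell$ has a double zero at $s_0$. But $\ell\in\F[s]$ has degree at most two and $s_0\notin\F$. Therefore $\ell=0$.

Now $L\kappa=0$ and $Lg=-\rho\kappa^2=-\Sigma+O(\zeta)$, where $\Sigma=C(s_0-\bar s_0)/2\ne0$. With $G=\kappa^2\zeta f$, the two equations (19) become
$$
cy=\zeta f'+5f+1+\kappa^2\zeta^2f^2,\qquad cy=g\zeta^2f-\zeta\,Lf .
$$
Starting from $cy=O(\zeta^2)$ and using these alternately, we find
\begin{align*}
f&=-\tfrac15+O(\zeta^2), & cy&=-\tfrac15g\zeta^2+O(\zeta^3),\\
f&=-\tfrac15-\tfrac1{35}g\zeta^2+O(\zeta^3), & cy&=-\tfrac15g\zeta^2-\tfrac1{35}\Sigma\zeta^3+O(\zeta^4).
\end{align*}
By (12), $(Ly)/y=H-y'/y=-\Sigma/(7g)+O(\zeta)$, and consequently $(L'y)/y\asymp1/\zeta$. On the other hand $L'\zeta=-2g\zeta$, so $(L'y)/y$ is bounded. This contradiction shows that $H$ is bounded, and so is $\Theta$.\\

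{\bf 29}.~~~By \S~27, either $q=0$ or $m\ne0$. Put $\Phi=H$ in the first case and $\Phi=\Theta=\rho H-q$ in the second. By \S\S~26 and~28, every expansion of $\Phi$, at every finite point and at infinity, is bounded. The coefficients of its minimal polynomial over $\F(s)$ are therefore rational functions without poles, that is, elements of $\F$. Differentiating that polynomial gives $\Phi'=0$, so $\Phi\in\F$.

In both cases it follows that $H\in\F(s)$, contrary to \S~21. Hence $c=0$, and by \S~24 the motion is VIII. This proves Theorem~2.\\

{\bf 30}.~~~The speed in a nonzero motion V, VII or VIII becomes infinite at finite points of space, provided that in VIII we take an instant with $T\dot T\ne0$. None of these motions can therefore be part of a solution which is real analytic on all of space during an interval of time. The identities defining I and VI persist under analytic continuation. Consequently, \textit{an analytic solution in the whole of space whose paths are straight is either isobaric or one of Euler's motions I}. For such solutions with a pressure gradient, the parallelism which Euler assumed is a consequence of the equations.

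Two questions are not settled here. The theorems do not say how different families can be joined across the closed, nowhere dense set which they leave aside. Nor do they treat a variable density, which Euler also considered for parallel motion.\footnote{Euler, op. cit., \S\S~59 and 63--65.} Both proofs use the constancy of the density in an essential way.

\end{document}
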